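# Infinitely many rings, geometrically spaced: the optimal input of the zero-dispersion fiber under an average power constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the capacity-achieving input of the per-sample zero-dispersion fiber channel under an average power constraint, a problem left open by Fahs, Tchamkerten and Yousefi. At every power the optimal input is unique and consists of infinitely many isolated rings. Under an $s$-th moment constraint the number of rings is finite exactly when $s>2$. For every power, with at most one exception, the ring radii grow geometrically, with a limiting ratio that solves an explicit equation.

## 1. Results

In units where the accumulated noise variance is 1, the channel is
$$Y=(X+W_1)\exp\Big(ig\int_0^1|X+W_t|^2dt\Big).$$
Here $W$ is a complex Brownian motion with $E|W_t|^2=t$, and $g>0$ is the nonlinearity ($g=\gamma\sigma^2\mathcal L^2$ in the notation of [1]).

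**Previous work.** Yousefi and Kschischang [2] suggested, on numerical evidence, that the optimal input consists of finitely many rings with uniform phase. Fahs, Tchamkerten and Yousefi [1] obtained this conclusion under a peak constraint, and under an analytic average cost growing faster than $|X|^2$. They left the power constraint $E|X|^2\le P$ open, and to my knowledge it has remained open.

For the simpler noncoherent Gaussian channel, Katz and Shamai [3] showed that the optimal amplitude under a power constraint is discrete with infinitely many values. Recent work on support asymptotics [4, 5] concerns the peak-constrained Gaussian channel. I know of no asymptotic law for the mass points of either the fiber or the noncoherent channel.

**New results.** Call $\mathcal C:[0,\infty)\to[0,\infty)$ a *cost* if it is real analytic on $(0,\infty)$ and equals $r^s\mathcal C_1(r)$ near $0$, with $s>0$ and $\mathcal C_1$ analytic at $0$. Impose
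$$E\,\mathcal C(|X|)\le P,\qquad |X|\le R_{\max},$$
where $P>0$ and $0<R_{\max}\le\infty$. If $R_{\max}=\infty$, assume $\mathcal C(r)/\ln r\to\infty$.

**Theorem 1.** *The capacity $\mathsf C(P)$ is finite and is achieved by a unique input. This input is circularly symmetric, and the support $S$ of its amplitude has finitely many points in every bounded interval. If $R_{\max}=\infty$, then:*

1. *$S$ is finite if $\mathcal C(r)/r^2\to\infty$.*
2. *$S$ is infinite if $\mathcal C(r)=r^2$, or if $\liminf_{r\to\infty}\mathcal C(r)/r^2=0$.*

So the finite-ring picture fails under the power constraint, for every $g$ and $P$. For that constraint, let $r_1<r_2<\cdots$ be the radii and $p_n$ their probabilities. We will see that $\nu=\mathsf C'(P)$ exists and lies in $(0,1)$.

**Theorem 2.** *Fix $g>0$. For every $P>0$, with at most one exception, there is an integer $\ell\ge0$ such that*
$$\frac{r_{n+1}}{r_n}\to\tau,\qquad \frac{-\ln p_n}{r_n^2}\to(1-\nu)\tau^{2\ell+1}-1,$$
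*where $\tau>1$ is the positive root of*
$$\tau^\ell(1+\tau)=\frac{2}{1-\nu}.$$
*In particular, the number of rings of radius at most $R$ is asymptotic to $\ln R/\ln\tau$.*

I do not determine $\ell$, and I do not know whether the exception ever occurs. Theorem 1 has no exception.

**Methods.** The proof in [1] continues Smith's optimality condition [6] analytically to a neighborhood of $[0,\infty)$. Lemma 1(b) shows that no such continuation exists at $0$. We therefore reprove the cases treated there, and this failure of analyticity is what gives discreteness.

Counting sign changes in capacity problems is due to Dytso, Yagli, Poor and Shamai [7]. Our comparison with combs is modeled on Kolmogorov's comparison theorem. Section 7 uses Pólya's indicator theory [8] and the idea behind Hardy's uncertainty principle.

**Notation.** The letters $C,c$ denote positive constants that may depend on the channel and the constraint. We write $T_t$ for convolution with $(\pi t)^{-1}e^{-|y|^2/t}$ on $\mathbb R^2$, and $G_t$ for its one-dimensional analogue. Both have Fourier multiplier $e^{-t|\xi|^2/4}$. Radial functions are identified with functions of the radius. Then $T_1$ has kernel
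$$K(r,x)=2re^{-r^2-x^2}I_0(2rx),\qquad |K(r,z)|\le e^{(\Im z)^2}K(r,\Re z).\tag{1}$$

## 2. The conditional entropy

Given $X=x\ge0$, the density of $Y$ at $re^{i\theta}$ with respect to area is [2, 9]
$$p_x=\frac1\pi\sum_{m\in\mathbb Z}b_me^{-a_m(r^2+x^2)}I_m(2b_mrx)e^{im\theta},\tag{2}$$
where $a_m=\varkappa\coth\varkappa$, $b_m=\varkappa/\sinh\varkappa$ and $\varkappa^2=img$. This is Mehler's formula. The version in [1, 2] has an extra rotation depending only on $x$, which merely relabels the inputs. We have $p_x>0$ everywhere, because $p_x$ is the transition density of a nonexplosive elliptic diffusion with smooth drift.

Put $\xi=mg$. The classical expansions are $b_m=\prod_{n\ge1}(1+i\xi/\pi^2n^2)^{-1}$ and
$$A_m:=a_m-b_m=\sum_{n\ge1\text{ odd}}\frac{4i\xi}{i\xi+\pi^2n^2},\qquad B_m:=a_m+b_m-2=\sum_{n\ge2\text{ even}}\frac{4i\xi}{i\xi+\pi^2n^2}.\tag{3}$$
Together with $a_m\sim\varkappa$, they give a $\delta>0$ such that, for $m\ne0$,
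$$\Re a_m-1\ge\delta\sqrt{|m|},\qquad |a_m|\le C\sqrt{|m|},\qquad |b_m|\le\min(1,Ce^{-c\sqrt{|m|}}).\tag{4}$$

Write $\pi p_x=e^{-r^2-x^2}I_0(2rx)f$, where
$$f=1+\sum_{m\ne0}c_me^{im\theta},\qquad c_m=b_me^{-(a_m-1)(r^2+x^2)}\frac{I_m(2b_mrx)}{I_0(2rx)}.$$
Let $\langle\cdot\rangle$ denote the average over $\theta$. Then $H(x):=h(Y|X=x)-\ln\pi$ equals $H_0-J$, where
$$H_0=\int_0^\infty K\,[r^2+x^2-\ln I_0(2rx)]\,dr,\qquad J=\int_0^\infty K\,\langle f\ln f\rangle\,dr.$$

**Lemma 1.**

(a) *$H\ge1$, and $H$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$.*

(b) *At $0^+$, $H$ has an asymptotic power series with radius of convergence zero.*

(c) *$H_0(z)=\ln z+c_0+o(1)$ as $z\to\infty$ in closed subsectors of $|\arg z|<\pi/4$. In some sector about the positive axis, $J$ is analytic and $O(e^{-c|z|^2})$ for large $z$.*

(d) *Let $(\beta,b)$ be $(1,\,1.02)$ or $(1/2,\,0.4)$. Then $J(x)=J_1(x)+O(e^{-bx^2})$ as $x\to\infty$, where $J_1$ is analytic and bounded for large $z$ with $2|\arg z|\le\operatorname{arccot}\beta$.*

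*Proof.* We use $|I_m(t)|\le e^{|\Re t|}$, and $|I_m(t)|\le|t|e^{|t|}$ for $m\ne0$. Also $I_0(t)\sim e^t/\sqrt{2\pi t}$ in closed subsectors of $\Re t>0$. The zeros of $I_0$ are simple and purely imaginary; call the smallest ones $\pm ij_0$.

**(a)** For $r\ge0$ and $z$ in a sufficiently narrow sector about the positive axis, (4) gives
$$\sum_{m\ne0}|c_m(r,z)|\le Ce^{-\delta(r^2+|z|^2)/4}.\tag{5}$$
Use (5) for large $r$, and positivity and compactness for bounded $r$. It follows that each $x>0$ has a complex neighborhood on which $f$ is bounded and $\Re f\ge c$, for all $r,\theta$ simultaneously. Analyticity follows. Continuity at $0$ follows from the proof of (b).

Now let $x>0$. Given the path $|x+W_t|$, the phase of $x+W_1$ is a centered wrapped normal variable, by the skew-product decomposition. The phase of $Y$ is a translate of it. Given only the final radius, the first phase law is thus a mixture of symmetric decreasing densities, and the second is the same mixture with translated components.

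The second law gives any set at most the mass that the first gives the centered arc of equal length. So it is majorized by the first and has at least as much entropy. Hence $h(Y|X=x)\ge\ln\pi e$.

**(b)** Put $F=I_0(2rz)f$ and $\mathcal G(r,z)=\langle F\ln F\rangle$. Then
$$e^{x^2}\big(2x^2+1-H(x)\big)=\int_0^\infty2re^{-r^2}\mathcal G(r,x)\,dr.\tag{6}$$
By (4), $|F-I_0(2rz)|\le C|z|e^{-\delta r^2/2}$ for all small complex $z$.

Fix $j<j_0$ with $j^2(1+\delta/2)>j_0^2$. For small $\epsilon$, the function $\mathcal G(r,\cdot)$ is analytic on the disk of radius $\varrho=\min(\epsilon,j/2r)$. On that disk it differs from $(I_0\ln I_0)(2rz)$ by $O(e^{-\delta r^2/2})$.

For $0\le x\le\epsilon$, its Taylor remainder of order $N$ is at most $C_Nx^N(1+r)^Ne^{3r}$. For $x\le\varrho/2$ this is Cauchy's estimate. For $x>\varrho/2$ we have $x(1+r)\ge c$, and we bound the terms separately.

So (6) has an asymptotic series $\sum g_nx^n$, obtained by termwise integration. Write $I_0(t)\ln I_0(t)=\sum e_nt^{2n}$. Cauchy's estimate gives
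$$g_{2n}=4^nn!\,\big[e_n+O\big(j^{-2n}(1+\delta/2)^{-n}\big)\big]+O(\epsilon^{-2n}).$$
The branch point at $ij_0$ gives $\limsup|e_n|^{1/n}=j_0^{-2}$. By the choice of $j$, $\limsup|g_{2n}|^{1/n}=\infty$.

**(c)** The claim about $J$ follows from (1) and (5). For $H_0$, integrate along the ray $\arg r=\arg z$. On this ray $|K|\le Ce^{-c|r-z|^2}$ for $|z|\ge1$, and $\int K\,dr=1$.

As $z\to\infty$ with $r-z$ bounded,
$$K-\pi^{-1/2}e^{-(r-z)^2}\to0,\qquad r^2+z^2-\ln I_0(2rz)-\ln z=(r-z)^2+\tfrac12\ln4\pi+o(1).$$
The left side of the second relation is $O(1+|r-z|^2)$ on the whole ray, so dominated convergence applies.

**(d)** Take $\xi_0=4.5$ or $2.5$, respectively. In both cases
$$\xi_0/6<\arctan\beta,\qquad \frac{8}{3+\pi^4/\xi_0^2}>b.$$
Define $J_1$ like $J$, but keep only the modes with $|mg|\le\xi_0$. By (5), for large $x$,
$$|J-J_1|\le C\sum_{|mg|>\xi_0}\int K|c_m|\,dr\le C\sum_{|mg|>\xi_0}|b_m|\,x\,e^{-d_mx^2},$$
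where
$$d_m=\Re a_m-\frac{(\Re b_m)^2}{\Re a_m}=\frac{2}{1/\Re A_m+1/(2+\Re B_m)}.$$
By (3), $\Re A_m\ge4\xi^2/(\xi^2+\pi^4)$ and $\Re B_m\ge0$. Hence $d_m\ge8/(3+\pi^4/\xi_0^2)>b$.

In $J_1$, replace $c_m$ by $\tilde c_m=c_m\exp\big(img[(r+z)^2/4+(r-z)^2/12]\big)$. For real $r,z$ this only translates $\theta$. Now continue in $z$, again with $\arg r=\arg z$. Since $|\arg b_m|\le\xi_0/6$, we have $\Re(b_mrz)\ge0$. Therefore
$$|\tilde c_m|\le C\sqrt{1+|rz|}\,\big|e^{-(A_m-i\xi/2)(r+z)^2/2-(B_m-i\xi/6)(r-z)^2/2}\big|.$$
Both $A_m-i\xi/2$ and $B_m-i\xi/6$ are sums of terms $4\xi^2/[\pi^2n^2(\pi^2n^2+i\xi)]$. These terms have arguments at most $\xi_0/\pi^2$ in modulus. So $|\tilde c_m|\le Ce^{-c(|r|+|z|)^2}$ for the finitely many modes kept, which proves (d). ∎

## 3. Proof of Theorem 1

**Existence.** Averaging over rotations does not decrease mutual information. A symmetric input with amplitude law $\mu$ has output density $q/\pi$, where
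$$q(r)=\int e^{-r^2-x^2}I_0(2rx)\,d\mu(x),\qquad I(\mu)=-\frac1\pi\int_{\mathbb R^2}q\ln q-\int H\,d\mu.$$
The feasible laws form a weakly compact set. On it, $\ln(2+|X|)$ and $\ln(2+|Y|)$ are uniformly integrable. We have $H=O(\ln(2+x))$, $0<q\le1$, and
$$0\le-q\ln q\le6q\ln(2+r)+(2+r)^{-3}.$$
So $I$ is finite and weakly continuous, and it attains its maximum.

**Uniqueness.** Two optimal inputs have the same output law, since otherwise their mixture would be strictly better. It remains to see that the output determines the input.

Put $\mu_m(B)=E[e^{-im\arg X};|X|\in B]$. By (2), the output determines $\int e^{-a_mx^2}I_m(2b_mrx)\,d\mu_m(x)$ for all $r$. Expanding in $r$ gives all even moments of $x^{|m|}e^{-a_mx^2}\mu_m$. This measure lives on a half-line and has Gaussian tails, so the moments determine it.

**The optimality condition.** Let $\mu$ be optimal, and let $\nu\ge0$ be a supergradient of the concave function $\mathsf C$ at $P$. Then $\mu$ maximizes $I-\nu E\mathcal C$. Since $|\ln q|\le C(1+r^2)$, the function $T_1\ln q$ is entire. Define
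$$\Psi(x)=\mathsf C+\nu(\mathcal C(x)-P)-D(p_x\|q/\pi),\qquad D(p_x\|q/\pi)=-H(x)-T_1\ln q(x).$$
For $\mu_t=(1-t)\mu+t\delta_x$ we have $I(\mu_t)\ge(1-t)I(\mu)+tD(p_x\|q_t/\pi)$. Letting $t\to0$ and using lower semicontinuity gives $\Psi\ge0$ at every allowed amplitude. Also $\int\Psi\,d\mu\le0$. Hence $\Psi=0$ on $S$.

**Discreteness.** By Lemma 1(b), $H$ contributes a divergent series to the expansion of $\Psi$ at $0^+$. The other terms contribute convergent series in the powers $x^n$ and $x^{s+n}$, which cannot cancel it. So $\Psi(x)\sim ax^p$ for some $a\ne0$ and $p\ge0$.

Thus zeros of $\Psi$ do not accumulate at $0$. They do not accumulate in $(0,\infty)$ either, because $\Psi$ is analytic and not identically zero there.

**Finite or infinite.** Let $R_{\max}=\infty$. As $x\to\infty$, the mass of $p_x$ escapes to infinity, so $D(p_x\|q/\pi)\to\infty$. This forces $\nu>0$. Since $D(p_x\|q/\pi)=O(x^2)$, statement 1 follows.

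If $S\subset[0,B]$, then $-\ln q(r)\ge(r-B)_+^2$, so $D(p_x\|q/\pi)\ge x^2-O(x)$. Hence $\nu\liminf\mathcal C(x)/x^2\ge1$. This is impossible if the lower limit is zero.

For $\mathcal C=r^2$, the bound $H\ge1$ gives $\mathsf C\le\ln(1+P)$, an inequality known from [10]. Then $\Psi(0)\ge0$ gives $\nu P\le\mathsf C<P$. So $\nu<1$, and statement 2 follows. ∎

For the power constraint, the equality $\Psi=0$ at two points determines $\nu$. So the supergradient is unique and $\nu=\mathsf C'(P)$.

## 4. A comparison principle

From now on $\mathcal C=r^2$ and $R_{\max}=\infty$. Put
$$\rho=1-\nu,\qquad\lambda=1/\rho>1,\qquad Q=e^{\mathsf C-\nu P-\nu}e^{\nu r^2}q,\qquad u=\ln Q.$$
Note that $\nu|y|^2-|y-x|^2=-\rho|y-\lambda x|^2+\nu\lambda|x|^2$. So there is a positive radial measure $\sigma$, whose set of radii is $\lambda S$, such that
$$Q=T_\lambda\sigma,\qquad\Psi=H+T_1u\ge0,\qquad\Psi=\Psi'=0\text{ on }S\setminus\{0\}.\tag{7}$$

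The function
$$\varphi:=u+\rho r^2=\text{const}+\ln\int I_0(2rx)e^{-x^2}d\mu(x)\tag{8}$$
is a log-Laplace transform, hence convex on $\mathbb R^2$. It is $O(1+r^2)$, so $\varphi'=O(1+r)$. Consequently
$$\Phi:=T_1\varphi=\Psi-H+\rho x^2+\rho$$
is convex, and $0\le\Phi-\varphi\le C(1+x)$.

A *gap* of a closed set is a bounded complementary interval. An open interval is *free* if it misses $S$.

The radial kernels of $T_t$ are totally positive, because $I_0(2rx)=\sum(rx)^{2n}/n!^2$. Hence $T_t$ does not increase the number of sign changes of a radial function or measure [11, Ch. 5].

**Lemma 2.** *Let $\sigma_c$ be a positive radial measure on $n$ circles. Suppose that two consecutive radii have no point of $\lambda S$ strictly between them. Put $\Psi_c=H+T_1\ln T_\lambda\sigma_c$. Then there are no points $t_0<s_1<t_1<\dots<s_n<t_n$ with $s_i\in S$, $\Psi_c(s_i)>0$ and $\Psi_c(t_i)<0$.*

*Proof.* The measure $\sigma-\sigma_c$ has at most $n-1$ negative blocks, hence at most $2n-2$ sign changes. The same bound then holds for $Q-T_\lambda\sigma_c$, for $u-\ln T_\lambda\sigma_c$, and for $\Psi-\Psi_c$. By (7), such points would give $\Psi-\Psi_c$ at least $2n$ sign changes. ∎

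We will use that $T_\lambda$ maps arclength measure on the circle of radius $R$ to
$$2\rho Re^{-\rho(r^2+R^2)}I_0(2\rho rR)\asymp\frac{R}{\sqrt{1+rR}}\,e^{-\rho(r-R)^2}.\tag{9}$$

Section 5 proves the conclusions of Theorem 2 when the gap lengths are unbounded. Sections 6 and 7 show that they are bounded for at most one $P$.

## 5. Unbounded gaps force the geometric law

**Lemma 3.** *There is $L\ge1$ with the following property. Let $(a,b)$ be free, with $b-a\ge3L$ and ratio $s=b/a\le2\lambda-1$. Put $\chi=2\lambda/(1+s)$ and $x_i=\chi s^ia$ for $i=0,1,2$. Then $(x_0+L,x_1-L)$ or $(x_1+L,x_2-L)$ is free.*

*Proof.* The midpoints of $[x_0,x_1]$ and $[x_1,x_2]$ are $\lambda a$ and $\lambda b$. By (9), suitable weights on these two circles give
$$\ln T_\lambda\sigma_c=B(r)-\tfrac12\ln(1+ar)+O(1),\qquad B(r)=\rho\max_{i=1,2}(r-x_{i-1})(x_i-r).$$
On $[x_0,x_2]$ we have $H=\ln a+O(1)$, so $\Psi_c=B+O(b-a)$. This is uniform for $b-a\ge1$.

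Rescale $\sigma_c$ so that $B-C(b-a)\le\Psi_c<B$ on $[x_0,x_2]$. Then $\Psi_c<0$ at $x_0,x_1,x_2$. On the two stated intervals $B\ge\rho L(b-a)/2$, so $\Psi_c>0$ there if $L$ is large. Apply Lemma 2. ∎

Start from a free interval $(a_0,b_0)$ of ratio $s_0<2\lambda-1$, so that $\chi_0=2\lambda/(1+s_0)>1$. If its length is at least $3L+2L/(\chi_0-1)$, Lemma 3 can be iterated forever, since lengths do not decrease and ratios decrease. We obtain free intervals $(a_i,s_ia_i)$ with
$$\chi_0a_i\le a_{i+1}\le3\lambda a_i,\qquad\ln s_i\ge\ln s_0-\sum_j\frac{3L}{a_j}\ge\ln s_0-\frac{3L\chi_0}{(\chi_0-1)a_0}.\tag{10}$$

Assume now that the gap lengths are unbounded. Apply (10) to a very long free interval with $s_0\le\lambda$. Since $\ln s_0\ge(b_0-a_0)/(\lambda a_0)$, we get
$$\tau:=\limsup r_{n+1}/r_n>1.$$

**Scaling limits.** Let $R_j\to\infty$. Along a subsequence, $S/R_j$ converges as a closed set to some $S_\infty$. Also $\varphi(R_jx)/R_j^2$ converges locally uniformly to a convex function $\phi$. By (7),
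$$\rho x^2\le\phi(x)\le Cx^2,\qquad\phi(x)=\rho x^2\text{ on }S_\infty.\tag{11}$$

We have the following *slope property*: if $(a,b)$ misses $S_\infty$, then $\phi'$ takes no value in $(2a,2b)$.

To see this, let $a<a'<b'<b$, and split the integral in (8) at the free interval $(a'R_j,b'R_j)$. This gives $\varphi=\max(\varphi_-,\varphi_+)+O(1)$. Since $1-C/t\le I_1(t)/I_0(t)\le1$,
$$\varphi_-'\le2a'R_j,\qquad\varphi_+'\ge2b'R_j-C/r.$$
For large $j$ the two branches cross at most once on $r\ge1$, and the property follows. The same proof applies to limits of $[\varphi(y_j+x)-\varphi(y_j)]/R_j$ with $y_j\sim R_j$.

It follows that $\tau<\infty$. Otherwise some $S_\infty$ misses $(0,1)$. Since $\phi(0)=0$ and $\phi>0$ elsewhere, this forces $\phi'\ge2$, contrary to (11). So every interval missing a limit $S_\infty$ has ratio at most $\tau$, and some limit has a gap of ratio $\tau$.

**A maximal gap produces two maximal gaps.** Let $(a,\tau a)$ be a gap of $S_\infty$, and put $\chi=2\lambda/(1+\tau)$. By (11) and the slope property, $\phi'$ jumps across $(2a,2\tau a)$ at some $y>0$. Using $\phi(y)\ge\rho y^2$, we find that $\phi(x)>\rho x^2$ for positive $x$ in
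$$(2\lambda a-y,\ y)\quad\text{and}\quad(y,\ 2\lambda\tau a-y).$$
These intervals miss $S_\infty$. Hence $2\lambda a-y\ge y/\tau$ and $2\lambda\tau a-y\le\tau y$. The first inequality says $y\le\chi\tau a$, and the second says $y\ge\chi\tau a$.

So both are equalities, and $(\chi a,\chi\tau a)$ and $(\chi\tau a,\chi\tau^2a)$ are gaps of $S_\infty$. The function $\phi$ is affine on each, because its mean slope there equals the slope bound.

By induction, the points $\chi^k\tau^ia$ with $0\le i\le k+1$ are consecutive points of $S_\infty$. Since $\chi\tau a\in S_\infty$ exceeds $a$, we have $\chi\ge1$. For large $k$, the point $\chi^{k+1}a$ lies within the $k$-th string, so it belongs to that string. Hence $\chi=\tau^\ell$ for an integer $\ell\ge0$, that is,
$$\tau^\ell(1+\tau)=2\lambda.$$
Successive strings overlap once $k\ge\ell$. So $S_\infty$ is a geometric progression of ratio $\tau$ beyond $\tau^{\ell^2}a$.

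**Every limit is a full progression.** We now know that $\tau\le2\lambda-1$. So for each small $\epsilon>0$, we may apply (10) to a remote free interval of ratio $\tau-\epsilon$. This gives a chain of free intervals with ratios at least $\tau-2\epsilon$.

Consequently, for each $t>0$, every limit $S_\infty$ has a gap of ratio $\tau$ starting in $[t,3\lambda t]$. Letting $t\to0$ shows that $S_\infty=\{0\}\cup a\tau^{\mathbb Z}$ for some $a>0$. The only possible limit points of $r_{n+1}/r_n$ are therefore $1$ and $\tau$.

**There are no clusters.** Suppose $r_{n_j+1}/r_{n_j}\to1$, and take $R_j=r_{n_j}$. Then $S_\infty=\{0\}\cup\tau^{\mathbb Z}$.

By (7), $\Psi''(y_j)=0$ for some $y_j$ between the two radii. Lemma 1(c) and Cauchy's estimate give $H',H''=O(1)$ at infinity. So $\Phi''(y_j)=O(1)$. Since $\Phi'$ is monotone, also $\Phi'(y_j)/R_j\to2\rho$.

Along a subsequence, $[\varphi(y_j+x)-\varphi(y_j)]/R_j$ tends to a convex Lipschitz function $\psi$. Dominated convergence gives $(G_1\psi)'(0)=2\rho$ and $(G_1\psi)''(0)=0$. So $\psi$ is affine with slope $2\rho$. But $\rho$ lies in the gap $(\tau^{-\ell-1},\tau^{-\ell})$, contradicting the slope property. Hence $r_{n+1}/r_n\to\tau$.

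**The probabilities.** Scale by $r_n$. On $[\tau^\ell,\tau^{\ell+1}]$, the limit $\phi$ is the chord $2x-\rho\tau^{2\ell+1}$.

Split (8) into the atoms below $r_n$, the atom $r_n$, and the atoms above it. The outer parts have scaled slopes at most $2/\tau+o(1)$ and at least $2\tau-o(1)$, respectively. Both lie below $\varphi$, so both are negligible in the interior of this interval. Therefore
$$r_n^{-2}\ln p_n-1+2x\to2x-\rho\tau^{2\ell+1}.$$
This proves the conclusions of Theorem 2 when the gap lengths are unbounded.

## 6. Bounded gaps must have length $O(1/r)$

In this section and the next, assume that the gap lengths are bounded.

### 6.1 The gap lengths tend to zero

Suppose $d=\limsup(r_{n+1}-r_n)>0$. Choose $d<d'<h_0<\lambda d$, and let $\mathcal I=[-d'/2,d'/2]$. For a positive measure $\gamma$ on $\mathbb R$, put $\psi[\gamma]=G_1\ln G_\lambda\gamma$. This is increasing in $\gamma$.

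Let $\psi_h=\psi[\sum_{i\in\mathbb Z}\delta_{ih}]$. The logarithmic derivative of the theta function $G_\lambda\sum\delta_{ih}$ is odd, $h$-periodic, and negative on $(0,h/2)$. By the maximum principle, $G_1$ preserves these properties. So $\psi_h$ attains its minimum $M(h)$ only at the midpoints of the lattice. By Jensen's inequality, $M(h)\to-\infty$ as $h\to\infty$.

Choose $h_1>h_0$ with $\psi[\delta_0]>M(h_1)+1$ on $\mathcal I$. Then choose $\epsilon\in(0,1)$ with $\psi_h>M(h)+2\epsilon$ on $\mathcal I$ for all $h\in[h_0,h_1]$. Put
$$h(i)=\min(h_0+\eta|i|,h_1),\quad x_0=0,\quad x_{i+1}=x_i+h(i),\quad\gamma=\sum_{i\in\mathbb Z}e^{-M(h(i))-\epsilon}\delta_{x_i}.$$
As $\eta\to0$, dominated convergence gives
$$\psi[\gamma](x_i+x)=\psi_{h(i)}(x)-M(h(i))-\epsilon+o(1),$$
uniformly in $i$ and $|x|\le h_1$. So for small $\eta$, $\psi[\gamma]$ is positive on each $x_i+\mathcal I$ and negative at each midpoint.

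Truncate $\gamma$ to $|i|\le N$. Negative values stay negative. Positivity near a retained atom with $h(i)=h_1$ persists by the choice of $h_1$. Near the finitely many other atoms, it persists if $N$ is large.

Now let $R=\lambda r_n\to\infty$ along indices with $\lambda(r_{n+1}-r_n)>h_0$. On the circle of radius $R+x_i$, put arclength measure times $e^{-H(R)}\gamma(\{x_i\})$. Call the result $\sigma_c$.

By (9), $\ln T_\lambda\sigma_c(R+x)+H(R)$ is $O(1+x^2)$ and tends to $\ln G_\lambda\gamma(x)$. Thus $\Psi_c(R+x)\to\psi[\gamma](x)$ locally uniformly. For large $R$, each interval $R+x_i+\mathcal I$ meets $S$. This contradicts Lemma 2. Hence
$$r_{n+1}-r_n\to0.$$

### 6.2 A smooth reference solution

We first show that
$$u=-\ln(2+r)+O(1),\qquad u'=O(1).\tag{12}$$
Convexity of $\Phi$ on each gap, together with (7), gives $T_1u=-\ln(2+r)+O(1)$. Also $u\le T_1u+\rho$. So $u+\ln(2+r)$ is bounded above and has bounded $T_1$-transform. It is therefore uniformly bounded in $L^1$ on unit disks.

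A convex function with bounded $L^1$ norm on a disk is bounded and Lipschitz on a smaller disk. Applying this to $u(y)+\ln(2+|y_0|)+\rho|y-y_0|^2$ near $y_0$ gives (12). It follows from (7) that $\sigma$ gives mass $O(1/(1+|y|))$ to the unit disk at $y$.

Now regard radial functions as functions of $w=r^2$. For functions or measures of polynomial growth, put
$$\hat f(\zeta)=\int_0^\infty f(w)e^{\zeta w}dw\qquad(\Re\zeta<0).$$
Define
$$\Gamma_\beta=\{|\Im\zeta|\le\beta\Re\zeta\},\qquad\Sigma_\beta=\{|\arg w|\le\operatorname{arccot}\beta\},$$
and let $D_t$ be the closed disk with diameter $[0,1/t]$. Call $f$ *$\beta$-sectorial* if it is analytic and of polynomial growth for large $w\in\Sigma_\beta$. We use three standard facts.

- **(L1)** $\widehat{T_tf}(\zeta)=(1-t\zeta)^{-1}\hat f\big(\zeta/(1-t\zeta)\big)$, by a Gaussian integral. So $\widehat{T_tf}$ is analytic off $D_t$ and vanishes at infinity.
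- **(L2)** If $f$ is $\beta$-sectorial up to an error $O(e^{-bw})$ on the positive axis, then $\hat f$ continues to $\{\Re\zeta<b\}\setminus\Gamma_\beta$. This follows by rotating the tail of the integral.
- **(L3)** If $f$ is $\beta$-sectorial and $\beta<\beta'<\beta''$, then $f(w)=\frac1{2\pi i}\int\hat f(\zeta)e^{-\zeta w}d\zeta$ for large $w\in\Sigma_{\beta''}$. The contour is $\partial\Gamma_{\beta'}$, oriented upward and indented to the left of $0$.

**Lemma 4.** *Let $f$ be $\beta$-sectorial and $O(|w|^a)$ with $a>-1$. Let $\beta''>\beta$ and $t>0$. There is an entire function $f^\flat$, real if $f$ is, such that for large $w\in\Sigma_{\beta''}$,*
$$f^\flat=f+O(|w|^{a-1}),\qquad T_tf^\flat=f+O(e^{-c|w|}).$$

*Proof.* Truncate the contour in (L3) to a small fixed disk about $0$. The error is $O(e^{-c|w|})$. Define $f^\flat$ by replacing $e^{-\zeta w}$ in the truncated integral by
$$e_\zeta(w)=(1-t\zeta)^{-1}e^{-\zeta w/(1-t\zeta)}.$$
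Since $T_te_\zeta=e^{-\zeta w}$, the second claim holds.

For the first, indent the contour at distance $1/|w|$. On it, $|\hat f|\le C|\zeta|^{-a-1}$ and $|e_\zeta-e^{-\zeta w}|\le C(|\zeta|+|\zeta|^2|w|)e^{-c|\zeta w|}$. Integrating gives the claim. ∎

Let $u_0=(-H_0)^\flat$ with $t=1$. Put $Q_0=e^{u_0}$, and let $\sigma_0=Q_0^\flat$ with $t=\lambda$. By Lemma 1(c), we can arrange that
$$Q_0\sim c_1w^{-1/2}\text{ in }\Sigma_{1/2},\qquad\sigma_0\sim c_1w^{-1/2}\text{ in }\Sigma_1,$$
with $c_1>0$. Set
$$U=u-u_0,\qquad V=Q-Q_0=Q_0(e^U-1),\qquad\varsigma=\sigma-\sigma_0\,dy.$$
By (12), $U$ is bounded and Lipschitz in $r$. As $r\to\infty$,
$$T_1U=\Psi+O(e^{-cr^2}),\qquad V=T_\lambda\varsigma+O(e^{-cr^2}).\tag{13}$$
The errors are analytic and equally small in a sector, so their derivatives obey bounds of the same form.

### 6.3 Small gaps grow

Below, $\mathcal F$ is the Fourier transform and $\|\cdot\|$ is the $L^2$ norm.

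**Lemma 5.**

(a) *Let $F\in H^2(\mathbb R)$ vanish outside a union of nonoverlapping intervals of length at most $2\pi/k$. Suppose $F=F'=0$ at their endpoints. Then, for $0<\theta<1$,*
$$\int|\mathcal FF|^2\le\frac4{1-\theta^2}\int_{|\xi|\ge\theta k}(\xi/k)^4|\mathcal FF|^2.$$

(b) *If $a>\pi/k$, there is a real Schwartz function $Z$ with compact spectrum in $(-k,k)$, with $Z\le0$ outside $(-a,a)$, and with $\int Z>0$.*

*Proof.* (a) On each interval, $F'$ has mean zero and equal end values. Wirtinger's inequalities give $k^2\|F'\|^2\le\|F''\|^2$ and $k^2\|F\|^2\le4\|F'\|^2$. Combining them,
$$\int\big[\xi^4-\theta^2k^2\xi^2-(1-\theta^2)k^4/4\big]\,|\mathcal FF|^2\ge0,$$
which implies the claim.

(b) This is an Ingham-type test function. Take $Z(s)=(a^2-s^2)|\mathcal F\psi(s)|^2$, where $\psi\in C_c^\infty(-k/2,k/2)$ satisfies $\|\psi'\|<a\|\psi\|$. ∎

**Lemma 6.** *Let $0<\theta<1$. There are $L,k_0,\epsilon_0,c>0$, with $L\epsilon_0\le1-\theta$, such that the following holds. Suppose $k_0\le k\le\epsilon_0R$, and every gap of $S$ meeting $[R-Lk,R+Lk]$ has length at most $2\pi/k$. Then:*

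(i) *$|U|\le e^{-ck^2}$ at radius $R$.*

(ii) *$\lambda S$ meets $\big(R-\frac\pi{\theta k},R+\frac\pi{\theta k}\big)$.*

*Proof.* Fix $\theta<\theta_3<\theta_2<\theta_1<1$ and $a\in(\pi/\theta_3,\pi/\theta)$. Choose $\eta>0$ with $1-2\eta>\theta_1$ and $(1+\lambda\eta)a<\pi/\theta$. Use planar coordinates $x$ centered at $(R,0)$, and put
$$\omega=e^{-\eta|x|^2},\quad f_1=\omega U,\quad f_2=R\omega V,\quad t=\frac1{1-\eta},\quad t'=\frac\lambda{1+\lambda\eta}.$$
Completing squares gives
$$T_tf_1(x)=(1-\eta)\,\omega(x)^{1-\eta}\,(T_1U)((1-\eta)x),\qquad R\omega T_\lambda\varsigma=T_{t'}\varsigma'.\tag{14}$$
Here $\varsigma'$ is the image of $R(1+\lambda\eta)^{-1}\omega^{1/(1+\lambda\eta)}\varsigma$ under $x\mapsto x/(1+\lambda\eta)$. Its parts coming from $\sigma$ and from $\sigma_0$ each have bounded total variation.

Call a quantity *negligible* if it is $O(e^{-(t+t')k^2})$. Take $L$ large and then $\epsilon_0$ small. The Gaussian tails on $|x|\ge Lk/4$ and the weighted errors from (13) are then negligible. Put $\varepsilon=e^{-t'\theta_2^2k^2/4}$, and let $\Pi$ be the projection onto frequencies $|\xi|\le\theta_2k$.

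*The function $f_1$ has little low-frequency content.* In the first formula of (14), replace $T_1U$ by $\Psi$, and cut off smoothly between $|x|=Lk/4$ and $|x|=Lk/2$. The change is negligible in $H^2$.

On each horizontal line, the new function has double zeros spaced at most $2\pi/((1-2\eta)k)$ apart, provided $L\epsilon_0$ is small. Lemma 5(a) and Plancherel's theorem give
$$\|T_tf_1\|\le Ce^{-t\theta_1^2k^2/4}\|f_1\|+\text{negligible}.$$
Hence, as $k\to\infty$,
$$\|\Pi f_1\|\le e^{t\theta_2^2k^2/4}\|T_tf_1\|\le o(1)\|f_1\|+C\varepsilon.$$

*The function $f_2$ has little high-frequency content.* Since $\mathcal F\varsigma'$ is bounded, (13) and (14) give $\|(1-\Pi)f_2\|\le C\varepsilon$.

*Both functions are small.* On $|x|\le R/2$, $f_2$ equals $f_1$ times a function lying between two positive constants. Outside that disk, both have negligible norm. Thus $\|f_2\|\le C\|f_1\|+C\varepsilon$, and
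$$c\|f_1\|^2-C\varepsilon^2\le\int f_1f_2\le\|\Pi f_1\|\|f_2\|+\|f_1\|\|(1-\Pi)f_2\|.$$
For large $k$ this gives $\|f_1\|+\|f_2\|\le C\varepsilon$. Since $U$ is Lipschitz, (i) follows.

It also follows that $\mathcal F\varsigma'$ has $L^2$ norm at most $Ce^{t'\theta_3^2k^2/4}\varepsilon=O(e^{-ck^2})$ on $|\xi|\le\theta_3k$. Take $Z$ from Lemma 5(b) for $a$ and bandwidth $\theta_3$. Take a nonzero Schwartz function $Z_*\ge0$ with spectrum so narrow that $Z(x_1)Z_*(x_2)$ has spectrum in $|\xi|\le\theta_3$. Then
$$\int Z(kx_1)Z_*(kx_2)\,d\varsigma'=O(e^{-ck^2}).\tag{15}$$

The term $-\sigma_0$ contributes $-(c_2+o(1))k^{-2}$ to this integral, with $c_2>0$. Suppose (ii) fails. Then, for large $k$, the contribution of $\sigma$ from $|x_2|\le k^{-1/2}$ is nonpositive, because the part of this region with $|x_1|<a/k$ comes from the empty annulus. On $|x_2|>k^{-1/2}$ the integrand is $O(k^{-3})$. This contradicts (15). ∎

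Fix $\theta<1$ with $\theta\lambda>1$. Suppose a sufficiently remote gap has midpoint $x$ and length $\Delta$, with $x\Delta\ge2\pi/\epsilon_0$. Put $R=\lambda x$ and $k=2\pi/(\theta\lambda\Delta)$. Then $k\le\epsilon_0R$, and $k\ge k_0$ by §6.1. But (ii) fails for these values.

So some gap of length greater than $\theta\lambda\Delta$ meets $[\theta\lambda x,\infty)$. That gap is more remote and satisfies the same assumption. Iterating contradicts §6.1.

Hence $r_n(r_{n+1}-r_n)$ is bounded. Applying (i) with $k$ a small multiple of $R$, we conclude that
$$\limsup(r_{n+1}^2-r_n^2)=:\frac{2\pi}{\kappa}\ \text{ with }\ 0<\kappa\le\infty,\qquad U,V=O(e^{-cw}).\tag{16}$$

## 7. Bounded gaps occur for at most one power

Let $\alpha=\sup\{a:e^{aw}\Psi\in L^2(dw)\}$. By (13) and (16), $\alpha>0$. The transform $\hat\Psi$ is analytic for $\Re\zeta<\alpha$. By Lemma 1 and (L2), $\hat H$ is analytic on
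$$\{\Re\zeta<1.02\}\setminus\Gamma_1\quad\text{and on}\quad\{\Re\zeta<0.4\}\setminus\Gamma_{1/2}.\tag{17}$$

Every set removed below is a union of convex sets that lie in $\Re\zeta\ge0$ and are symmetric about the real axis. The remaining domains and their intersections are connected. So the various continuations agree, and the identity $\hat\Psi=\hat H+\widehat{T_1u}$ persists.

**Proposition 7.** *If the gap lengths are bounded, then $\alpha>1$.*

*Proof.* Suppose $\alpha\le1$.

**Step 1: $\hat\Psi$ has a singular point $\zeta_*=\alpha+it_*$ with $t_*\ge\kappa$.**

Let $w_0=r_n^2$ be large, and put $F=\Psi\,1_{w\ge w_0}$. Then $\hat F-\hat\Psi$ is entire. By (1), (7) and Lemma 1(c), $|\Psi(w_0+s)|\le C|s|^2e^{C|s|}$ for $s$ in a narrow sector. Rotating the ray of integration shows that $\hat F$ is analytic and $O(|\zeta|^{-3})$ when $|\Re\zeta|\le2$ and $|\Im\zeta|$ is large.

The singular points on $\Re\zeta=\alpha$ thus form a compact symmetric set. If the claim fails, there are $k<\kappa$ and $\theta<1$ such that none has $|\Im\zeta|\ge\theta k$. Take $w_0$ so large that all later gaps, measured in $w$, have length at most $2\pi/k$. For some $\epsilon>0$, Cauchy's estimates give
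$$|\hat F^{(n)}(a+it)|\le Cn!\,\epsilon^{-n}|t|^{-3}\qquad(\alpha-\epsilon\le a<\alpha,\ |t|\ge\theta k).$$
So $w^ne^{aw}F$ lies in $H^2$, and Lemma 5(a) yields $\|w^ne^{aw}F\|\le Cn!\,\epsilon^{-n}$. Summing the exponential series gives $e^{(a+\epsilon/2)w}F\in L^2$. For $a$ near $\alpha$, this contradicts the definition of $\alpha$.

By (17) and (L1), $\zeta_*\in\Gamma_1\cup D_1$. In particular $\kappa\le1$.

**Step 2: the singularities of $\hat Q$ need a wide cone.**

Let $\beta\ge1$ be minimal such that $\hat Q$ is analytic off $\Gamma_\beta$. It is finite, because $\hat Q$ is analytic off $D_\lambda$ by (L1), and on $\{\Re\zeta<c\}\setminus\Gamma_{1/2}$ by (16) and (L2). We claim that
$$\beta\ge\lambda/\kappa>1.\tag{18}$$

By (L1), $\hat\sigma(\zeta)=(1+\lambda\zeta)^{-1}\hat Q(\zeta/(1+\lambda\zeta))$. For $0<|t|<1/(\lambda\beta)$, the point $it/(1+i\lambda t)$ lies outside $\Gamma_\beta$. So $\hat\varsigma=\hat\sigma-\hat\sigma_0$ is analytic at $it$. It is also analytic at $0$, because $T_\lambda\varsigma$ decays exponentially.

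Thus the Fourier transform of $\varsigma$ in the variable $w$ is smooth on $|t|<1/(\lambda\beta)$. For any $a>\pi\lambda\beta$, the function $Z$ of Lemma 5(b) therefore satisfies
$$\int Z(w-v)\,d\sigma=\int Z(w-v)\sigma_0\,dw+O(1/v)\sim c_1v^{-1/2}\int Z\qquad(v\to\infty).$$
This is positive, so $\sigma$ charges $(v-a,v+a)$ for all large $v$. In the variable $w$, the gap lengths of $\sigma$ have upper limit $2\pi\lambda^2/\kappa$. Hence $2\pi\lambda^2/\kappa\le2\pi\lambda\beta$, which is (18).

**Step 3: $\hat u$ is analytic off $\Gamma_\beta$ and has a nonzero singular point in $\partial\Gamma_\beta\cap D_\lambda$.**

The function $\hat Q$ is analytic off the compact set $\Gamma_\beta\cap D_\lambda$ and vanishes at infinity. Inverting along a contour around this set gives $|Q|\le e^{o(|w|)}$ in $\Sigma_\beta$.

The same bound holds for $V/Q_0$, which decays exponentially on the positive axis. By the Phragmén–Lindelöf theorem, it decays exponentially in every smaller sector. So $U=\ln(1+V/Q_0)$ is $\beta'$-sectorial for every $\beta'>\beta$. Thus $\hat U$ and $\hat u$ are analytic off $\Gamma_\beta$.

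Suppose there is no singular point as claimed. By (16), $\hat U$ is analytic at $0$. So it is analytic near all of
$$\partial\Gamma_\beta\cap D_\lambda=\partial\Gamma_\beta\cap\{\Re\zeta\le b\},\qquad b=\frac1{\lambda(1+\beta^2)}.$$
For some $b_1>b$ and $\beta_1\in(1,\beta)$, we can then deform the contour in (L3) so that it follows $\partial\Gamma_{\beta_1}$ in $\Re\zeta<b_1$. The rest of the contour lies in $\Re\zeta\ge b_1$. This gives $U=U_1+O(e^{-b_1w})$ on the positive axis, with $U_1$ entire and bounded in $\Sigma_{\beta_1}$.

Hence $Q=Q_0e^{U_1}+O(e^{-b_1w})$. By (L2), $\hat Q$ is analytic on $\{\Re\zeta<b_1\}\setminus\Gamma_{\beta_1}$. But $D_\lambda\cap\{\Re\zeta\ge b_1\}$ lies in a cone narrower than $\Gamma_\beta$. This contradicts the minimality of $\beta$.

**Step 4: the two singular points are incompatible.**

By (L1) and Step 3, $\widehat{T_1u}$ is analytic off the convex lens
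$$\Lambda=\{0\}\cup\{1/(1+s+is'):s\ge0,\ |s'|\le\beta s\}.$$
It is singular at some point $\zeta_e=1/(1+s\pm i\beta s)$ with $s\ge\lambda>1$. The function
$$e(s)=\frac{1+s}{(1+s)^2+\beta^2s^2}$$
is strictly decreasing. So $\Re\zeta_e=e(s)<e(1)=2/(4+\beta^2)<0.4$. Also $|\Im\zeta_e|/\Re\zeta_e=\beta s/(1+s)>1/2$.

By (17), $\hat H$ is analytic at $\zeta_e$ and cannot cancel this singularity. Therefore
$$\alpha\le\Re\zeta_e<e(1)<\min(0.4,\ 2/\beta^2).$$

By (17) again, $\zeta_*\in\Gamma_{1/2}\cup\Lambda$.

- If $\zeta_*\in\Gamma_{1/2}$, then $t_*\le\alpha/2<1/\beta$.
- If $\zeta_*=1/(1+s_*+is')\in\Lambda$, then $e(s_*)\le\alpha<e(1)$, so $s_*>1$. Hence $t_*^2\le|\zeta_*|^2=\alpha/(1+s_*)<1/\beta^2$.

In both cases $\kappa\le t_*<1/\beta$. This contradicts (18). ∎

**End of the proof of Theorem 2.** Suppose the conclusion fails at powers $P_1$ and $P_2$. By Section 5, both have bounded gap lengths. By Proposition 7, $\alpha_1,\alpha_2>1$.

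The function $H$ does not depend on $P$, so
$$\Psi_1-\Psi_2=T_1(u_1-u_2).$$
The transform of the left side is analytic in a half-plane containing $D_1$. The transform of the right side is analytic off $D_1$ and vanishes at infinity. By Liouville's theorem it is zero. So $u_1=u_2$, and $T_{\lambda_1}\sigma_1=T_{\lambda_2}\sigma_2$.

Both measures are tempered, by §6.2. If $\lambda_1<\lambda_2$, Fourier transformation gives $\sigma_1=T_{\lambda_2-\lambda_1}\sigma_2$. Then $\sigma_1$ has a density, contrary to Theorem 1. By symmetry $\lambda_1=\lambda_2$, so $\sigma_1=\sigma_2$ and the optimal inputs coincide. The power constraint is active because $\nu>0$. Hence $P_1=P_2$. ∎

**Remark.** Setting $J=0$ throughout gives the same statements about the optimal amplitude law of the noncoherent Gaussian channel of [3].
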